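\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\mS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ve}{\varepsilon}
\newcommand{\zero}{\mathbf 0}

\title[Zero-dimensional compacta as GIFS attractors: a short proof]{Zero-dimensional compacta as attractors of generalized iterated function systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma\'slanka and Strobin proved that every $0$-dimensional compact metrizable space $X$ is homeomorphic to the attractor of a generalized iterated function system (GIFS) on the real line. For infinite $X$ and any $m\geq2$ they also found a copy of $X$ in $\R$ which is generated by a GIFS of order $m$ and by no weak GIFS of order $m-1$, and another copy which is generated by no weak GIFS at all.

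We give a short proof of all these statements. A single formula embeds any compact space of sequences in $\R$ so that the weak contractions are exactly the maps whose first $n$ output symbols depend only on the first $n-1$ symbols of the inputs. The rest of the argument involves no metric, and uses the same two maps for all infinite $X$. As a by-product, the GIFS of order $m$ can always be chosen to have two elements.
\end{abstract}

\maketitle

\section{Introduction}

By Hutchinson's theorem \cite{Hut}, finitely many Banach contractions $f_1,\dots,f_q$ of a complete metric space determine exactly one nonempty compact set $Z$ with $Z=f_1(Z)\cup\dots\cup f_q(Z)$. One calls $Z$ the attractor of the \emph{iterated function system} (IFS) $\{f_1,\dots,f_q\}$. The topological types of $0$-dimensional attractors are known. Nowak \cite{N} showed that a countably infinite compact metrizable space is homeomorphic to an IFS attractor if and only if its scattered height is a successor ordinal. For uncountable $0$-dimensional compact metrizable spaces there is no restriction, as was shown by D'Aniello and Steele \cite{DS} and by Banakh, Nowak and Strobin \cite{BNS,BNS2}.

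Miculescu and Mihail extended Hutchinson's theory to maps of several variables. Let $(M,d)$ be a metric space, and let $d_m$ be the maximum metric on $M^m$. A \emph{generalized iterated function system} (GIFS) \emph{of order $m$} on $M$ is a finite family $\F$ of continuous maps $M^m\to M$. We write $\Lip(\F)$ for the largest of their Lipschitz constants. We call $\F$ a \emph{weak GIFS} if each $f\in\F$ is a \emph{weak contraction}, that is, $d(f(x),f(y))<d_m(x,y)$ whenever $x\neq y$. An \emph{attractor} of a weak GIFS $\F$ is a nonempty compact set $Z\subset M$ with
\[
Z=\bigcup_{f\in\F}f(Z^m).
\]
When $M$ is complete and $\Lip(\F)<1$, the attractor exists and is unique \cite{MM}. Strobin \cite{S}, building on \cite{CR}, used planar Cantor sets to show that the class of attractors grows strictly with the order. Ma\'slanka and Strobin then proved that Nowak's restriction disappears in order $2$, and that every infinite $0$-dimensional compactum can play the role of these Cantor sets.

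\begin{theorem}[{\cite[Theorems 4.1 and 5.1]{MaS}}]\label{t:MaS}
Let $X$ be a nonempty $0$-dimensional compact metrizable space, and let $0<\lambda<1$.
\begin{itemize}
\item[(1)] Some homeomorphic copy of $X$ in $\R$ is the attractor of a GIFS $\F$ of order $2$ on $\R$ with $\Lip(\F)\leq\lambda$. For scattered (equivalently, countable) $X$, two maps suffice.
\item[(2)] If $X$ is infinite and $m\geq2$, then some copy of $X$ in $\R$ is the attractor of a GIFS $\F$ of order $m$ on $\R$ with $\Lip(\F)\leq\lambda$, but of no weak GIFS of order $m-1$.
\item[(3)] If $X$ is infinite, then some copy of $X$ in $\R$ is the attractor of no weak GIFS.
\end{itemize}
\end{theorem}

The proof in \cite{MaS} is the only one we know of. It develops a class of tree-indexed metric spaces, represents countable compacta by trees built recursively from monotone ladder systems, and treats uncountable ones by a Baire category argument in a function space. Lipschitz constants are estimated separately for each map. Parts (2) and (3) need a further class of spaces and a case analysis according to the perfect kernel of $X$, with one case referred to a modification of \cite{S}.

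Our purpose is to prove the whole of Theorem \ref{t:MaS} without this apparatus. All metric estimates are confined to Lemma \ref{l:line}, which gives both the positive and the negative statements, and parts (1) and (2) come from one construction. From the literature we use only the classical facts (F1)--(F3) below. We do not consider the further results of \cite{MaS} on spaces with nontrivial components and on generic compact sets.

Several ideas are inherited. From \cite{MaS} we keep the use of retractions, the placing of an uncountable space between two Cantor sets, and the device of letting one variable choose the first entry of an address while another supplies the rest. We also follow \cite{MaS} in raising the order by adding finite sets whose sizes grow like iterated $m$-th powers; counting equally spaced points to exclude weak contractions appears already in \cite{N}. Maps acting symbol by symbol on products of growing alphabets occur in the code space of Strobin and Swaczyna \cite{SS} and in \cite{Ma}. Ultrametric fractals are transferred to the line in \cite{BNS2}, and gap lengths are used as a metric invariant in \cite{RRY}. The link between strictly causal maps and ultrametric contractions is familiar in computer science (see \cite{ML}), and compact hereditary families of finite sets are standard models of countable compacta (see, e.g., \cite{Le}). What we add is the embedding in Lemma \ref{l:line} and the two codings in Section \ref{s:codes}.

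Section \ref{s:aux} translates the problem into the language of sequences. Section \ref{s:codes} introduces $m$-codes and shows that each infinite $0$-dimensional compact metrizable space is homeomorphic to one. Theorem \ref{t:MaS} is deduced, in a slightly stronger form, in Section \ref{s:main}.

\section{Basic facts and auxiliary constructions}\label{s:aux}

\subsection{Classical facts}
We put $\N=\{1,2,\dots\}$. For a space $X$, the set of its nonisolated points is denoted by $X'$. The Cantor--Bendixson derivatives are given by $X^{(0)}=X$, $X^{(\beta+1)}=(X^{(\beta)})'$, and by taking intersections at limit ordinals. We shall use the following results.
\begin{itemize}
\item[(F1)] Every $0$-dimensional compact metrizable space embeds in $\{0,1\}^\N$, and is homeomorphic to $\{0,1\}^\N$ if it is nonempty and has no isolated points. Every uncountable compact metrizable space contains a copy of $\{0,1\}^\N$. See \cite[Sections 6 and 7]{Ke}.
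\item[(F2)] (Mazurkiewicz--Sierpi\'nski \cite{MS}.) For a nonempty countable compact metrizable space $X$ there is a countable ordinal $\alpha$ such that $X^{(\alpha)}$ is finite and nonempty. The pair $(\alpha,|X^{(\alpha)}|)$ determines $X$ up to homeomorphism.
\item[(F3)] (McShane \cite{Mc}.) A real-valued Lipschitz function on a subset of a metric space extends to the whole space with the same Lipschitz constant.
\end{itemize}

\subsection{Spaces of sequences}
In the rest of this section $K$ is a nonempty closed subset of a product $\Omega=\prod_{n\in\N}B_n$ of finite discrete sets. For $x\in\Omega$ and $n\geq0$, the word $[x]_n:=(x_1,\dots,x_n)$ is called a \emph{prefix} of $x$. For a tuple $x=(x^1,\dots,x^k)\in\Omega^k$ we put $[x]_n:=([x^1]_n,\dots,[x^k]_n)$. Let
\[
N_n(K):=\big|\{[x]_n:x\in K\}\big|,
\]
so that $N_0(K)=1$. A map $f:K^k\to\Omega$ is \emph{strictly causal} if for all $n\in\N$ and $x,y\in K^k$,
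\[
[x]_{n-1}=[y]_{n-1}\quad\Longrightarrow\quad[f(x)]_n=[f(y)]_n.
\]
The first lemma is standard (cf.\ \cite[Proposition 2.8]{Ke}).

\begin{lemma}\label{l:retr}
There is a retraction $r:\Omega\to K$ such that $[x]_n=[y]_n$ implies $[r(x)]_n=[r(y)]_n$ for every $n$.
\end{lemma}

\begin{proof}
Let $T$ be the set of all prefixes of points of $K$, and for each $w\in T$ fix a point $z_w\in K$ with prefix $w$. Put $r(x):=x$ for $x\in K$. Since $K$ is closed, a point $x\notin K$ has a longest prefix $w$ in $T$, and we put $r(x):=z_w$. Let $[x]_n=[y]_n$. If this word is in $T$, then it is a prefix of both $r(x)$ and $r(y)$. Otherwise $x$ and $y$ have the same longest prefix in $T$, so $r(x)=r(y)$. This proves the implication, and with it the continuity of $r$.
\end{proof}

\subsection{An embedding into the real line}
We place $K$ on the line in lexicographic order, in such a way that all gaps created by the $n$-th symbol have exactly the same length.

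\begin{lemma}\label{l:line}
For every $\lambda\in(0,1)$ there is a homeomorphic embedding $e:K\to\R$ with the following property. If $K$ carries the metric $d(x,y):=|e(x)-e(y)|$, then for every $k\in\N$ and every $f:K^k\to K$ these conditions are equivalent:
\begin{itemize}
\item[(i)] $f$ is strictly causal;
\item[(ii)] $\Lip(f)\leq\lambda$;
\item[(iii)] $f$ is a weak contraction.
\end{itemize}
\end{lemma}

\begin{proof}
Write $N_n=N_n(K)$ and put
\[
\delta_n:=\frac{(\lambda/2)^n}{N_1\cdots N_n},\qquad \ve_n:=\sum_{j\geq n}\delta_j .
\]
For $j>n$ we have $N_j\delta_j\leq(\lambda/2)^{j-n}\delta_n$, so $\sum_{j>n}N_j\delta_j\leq\lambda\delta_n\leq\lambda\ve_n$. Order each $B_n$ linearly, and compare sequences, as well as words of equal length, lexicographically. For $x\in K$ let $\nu_j(x)$ be the number of words in $\{[z]_j:z\in K\}$ which are smaller than $[x]_j$, and define
\[
e(x):=\sum_{j\geq1}\nu_j(x)\,\delta_j .
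\]
The series converges uniformly, so $e$ is continuous.

Let $x<y$ be points of $K$. The difference $\nu_j(y)-\nu_j(x)$ is $0$ if $[x]_j=[y]_j$, and belongs to $\{1,\dots,N_j\}$ otherwise. If it exceeds $1$, then $[x]_j<[z]_j<[y]_j$ for some $z\in K$, and hence $x<z<y$. Summing over $j$, we obtain for all $x,y\in K$ and $n\in\N$:
\begin{itemize}
\item[(a)] if $[x]_n\neq[y]_n$, then $d(x,y)\geq\ve_n$;
\item[(b)] if $[x]_n=[y]_n$, then $d(x,y)\leq\lambda\ve_n$;
\item[(c)] if $[x]_{n-1}=[y]_{n-1}$ and no point of $K$ lies strictly between $x$ and $y$, then $d(x,y)\leq\ve_n$.
\end{itemize}
By (a) the map $e$ is injective, so it is an embedding of the compact space $K$.

(i)$\Rightarrow$(ii). For distinct $x,y\in K^k$ take the least $n$ with $[x]_n\neq[y]_n$. Then $[f(x)]_n=[f(y)]_n$, so (b) and (a) give $d(f(x),f(y))\leq\lambda\ve_n\leq\lambda d_k(x,y)$.

(ii)$\Rightarrow$(iii) is trivial.

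(iii)$\Rightarrow$(i). A weak contraction is a weak contraction in each variable separately, and in (i) the variables can be changed one at a time. So we may assume that $k=1$. Suppose that for some $n$ there are pairs $(x,y)\in K^2$ with $[x]_{n-1}=[y]_{n-1}$ and $[f(x)]_n\neq[f(y)]_n$. As $f$ is continuous, these pairs form a compact set; choose one with $d(x,y)$ least possible. A point $z\in K$ strictly between $x$ and $y$ would share their prefix of length $n-1$. Since $e$ is strictly increasing, one of $(x,z)$ and $(z,y)$ would then be a closer pair of the same kind. Hence there is no such $z$, and (c) and (a) give
\[
0<d(x,y)\leq\ve_n\leq d(f(x),f(y)),
\]
contrary to (iii).
\end{proof}

\begin{corollary}\label{c:dict}
Let $\lambda$ and $e$ be as in Lemma \ref{l:line}, and let $Z:=e(K)$.
\begin{itemize}
\item[(1)] If $K\subset F_0(K^m)\cup F_1(K^m)$ for some strictly causal maps $F_0,F_1:K^m\to\Omega$, then $Z$ is the attractor of a GIFS $\F=\{f_0,f_1\}$ of order $m$ on $\R$ with $\Lip(\F)\leq\lambda$.
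\item[(2)] If $Z$ is the attractor of a weak GIFS of order $k$ (on any metric space containing $Z$), then $\log N_n(K)=O(nk^n)$ as $n\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Identify $K$ with $Z$ by means of $e$.

(1) Take $r$ from Lemma \ref{l:retr}. The maps $r\circ F_0,\,r\circ F_1:K^m\to K$ are strictly causal, and their images cover $K$ because $r$ fixes the points of $K$. By Lemma \ref{l:line} they are $\lambda$-Lipschitz, and by (F3) they extend to $\lambda$-Lipschitz maps $f_0,f_1:\R^m\to\R$.

(2) Let the GIFS have $q$ maps. Their restrictions $K^k\to K$ are strictly causal by Lemma \ref{l:line}, so the image of each has at most $N_{n-1}(K)^k$ prefixes of length $n$. Thus $N_n(K)\leq qN_{n-1}(K)^k$, and by induction $\log N_n(K)\leq(1+k+\dots+k^{n-1})\log q\leq nk^n\log q$.
\end{proof}

\section{$m$-codes}\label{s:codes}

Fix $m\geq2$. Let $a_1:=2$ and $a_{n+1}:=a_n^m-1$. Using one additional symbol $*$, define
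\[
A_n:=\{0,1,\dots,a_n-1\},\qquad B_1:=A_1=\{0,1\},\qquad B_n:=A_n\cup\{*\}\quad(n\geq2).
\]
Put $\Omega:=\prod_nB_n$ and $C:=\prod_nA_n$. Let $Y$ be the set of sequences in $C$ with at most one nonzero term. It is countable and closed, and $Y'=\{\zero\}$, where $\zero:=(0,0,\dots)$.

Since $|A_n^m|=|B_{n+1}|$, we can choose bijections $\varphi_n:A_n^m\to B_{n+1}$ with
\[
\varphi_n(0,0,\dots,0)=0,\qquad\varphi_n(1,0,\dots,0)=*.
\]
Extend $\varphi_n$ to $B_n^m$ by giving it the value $*$ at every tuple which contains $*$. For $b\in\{0,1\}$ define $F_b:\Omega^m\to\Omega$ by
\[
F_b(x^1,\dots,x^m):=\big(b,\ \varphi_1(x^1_1,\dots,x^m_1),\ \varphi_2(x^1_2,\dots,x^m_2),\ \dots\big).
\]
Thus the $n$-th \emph{column} $(x^1_n,\dots,x^m_n)$ of the input determines the term number $n+1$ of the output, and both maps are strictly causal. For $K\subset\Omega$ write $F[K]:=F_0(K^m)\cup F_1(K^m)$.

\begin{definition}
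An \emph{$m$-code} is a closed set $K\subset\Omega$ such that $Y\subset K\subset F[K]$.
\end{definition}

\begin{lemma}\label{l:basic}\leavevmode
\begin{itemize}
\item[(1)] $F[C]=\Omega$ and $Y\subset F[Y]$.
\item[(2)] If $K$ is an $m$-code, then $\log_2N_n(K)\geq m^{n-2}$ for $n\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Given $z\in\Omega$, let $x\in C^m$ be the tuple whose $n$-th column is the unique element of $A_n^m$ sent by $\varphi_n$ to $z_{n+1}$. Then $z=F_{z_1}(x)$. If $z\in Y$, then at most one column is nonzero, so $x\in Y^m$.

(2) We have $a_2-1\geq2$ and $a_{n+1}-1=a_n^m-2\geq(a_n-1)^m$. Hence $a_n-1\geq2^{m^{n-2}}$ for $n\geq2$, while $N_n(K)\geq N_n(Y)\geq a_n$.
\end{proof}

\subsection{Scattered spaces as $m$-codes}
We represent a countable space by a family of finite sets which is closed under deleting the least element. The sets are coded so that $F_0$ can put the deleted element back.

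\begin{proposition}\label{p:count}
Every countably infinite compact metrizable space $X$ is homeomorphic to an $m$-code.
\end{proposition}

\begin{proof}
Take $\alpha$ from (F2) and let $p:=|X^{(\alpha)}|$. As $X$ is infinite, $\alpha\geq1$. Choose a function $\rho$ from $\N$ to the ordinals $\leq\alpha$ which takes each value $\beta<\alpha$ infinitely often, and the value $\alpha$ exactly $p-1$ times. Let
\[
\mS:=\{s\subset\N:\rho\text{ is strictly decreasing on }s\}.
\]
Identifying sets with their characteristic functions, we see that $\mS$ is closed in $\{0,1\}^\N$. Its members are finite, because ordinals are well ordered, so $\mS$ is countable. We claim that for $\beta\leq\alpha$,
\begin{equation}\label{e:rank}
\mS^{(\beta)}=\{s\in\mS:\rho(t)\geq\beta\text{ for all }t\in s\}.
\end{equation}
The case $\beta=0$ and the limit steps are immediate. Assume \eqref{e:rank} for some $\beta<\alpha$, and let $s\in\mS^{(\beta)}$. If $\rho>\beta$ on $s$, then $s$ is the limit of the sets $s\cup\{t\}\in\mS^{(\beta)}$, where $t$ runs through the large elements of $\rho^{-1}(\beta)$. Otherwise $\rho(\max s)=\beta$. Then no other member of $\mS^{(\beta)}$ agrees with $s$ on $\{1,\dots,\max s\}$, so $s$ is isolated in $\mS^{(\beta)}$. This proves \eqref{e:rank} for $\beta+1$. In particular $\mS^{(\alpha)}$ has exactly $p$ elements, namely $\emptyset$ and the singletons $\{t\}$ with $\rho(t)=\alpha$.

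For $s=\{t_1<\dots<t_l\}\in\mS$, let $\gamma(s)\in\Omega$ be the sequence with $*$ at the places
\[
t_1+1,\quad t_2+2,\quad\dots,\quad t_l+l
\]
and with $0$ elsewhere. The map $\gamma$ is injective, and $[\gamma(s)]_n$ depends only on $s\cap\{1,\dots,n\}$. So $L:=\gamma(\mS)$ is homeomorphic to $\mS$. The set $K:=L\cup Y$ is countable and compact. Since $\zero=\gamma(\emptyset)\in L'$, we have $K'=L'\cup Y'=L'$. Hence $K^{(\alpha)}=L^{(\alpha)}$, and $K$ is homeomorphic to $X$ by (F2).

It remains to check that $K\subset F[K]$. The points of $Y$, including $\gamma(\emptyset)$, are covered by Lemma \ref{l:basic}(1). Let $s=\{t_1<\dots<t_l\}\in\mS$ be nonempty, and let $u\in Y$ have $1$ at the place $t_1$. Then $s\setminus\{t_1\}\in\mS$ and
\[
\gamma(s)=F_0\big(u,\ \gamma(s\setminus\{t_1\}),\ \zero,\dots,\zero\big),
\]
with $m-2$ copies of $\zero$. Indeed, the column number $t_1$ of the input is $(1,0,\dots,0)$, the columns number $t_i+i-1$ for $2\leq i\leq l$ contain $*$, and all other columns are zero.
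\end{proof}

\subsection{Uncountable spaces as $m$-codes}
By Lemma \ref{l:basic}(1), every closed set between $C$ and $\Omega$ is an $m$-code. The spare symbol $*$ leaves enough room there for any uncountable space.

\begin{proposition}\label{p:uncount}
Every uncountable $0$-dimensional compact metrizable space $X$ is homeomorphic to an $m$-code.
\end{proposition}

\begin{proof}
By (F1) we may assume that $X\subset\{0,1\}^\N$, and there is a set $P\subset X$ homeomorphic to $C$. By Lemma \ref{l:retr}, $P$ is a retract of $X$. So there is a continuous map $g:X\to C$ which sends $P$ bijectively onto $C$. The space $X$ has only countably many clopen subsets. Let $U_1=\emptyset,U_2,U_3,\dots$ list, possibly with repetitions, those which are disjoint from $P$. Define a continuous map $\psi:X\to\Omega$ by
\[
\psi(x)_n:=\begin{cases}*&\text{if }x\in U_n,\\ g(x)_n&\text{if }x\notin U_n.\end{cases}
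\]
On $P$ it agrees with $g$, so it separates the points of $P$, and $\psi(P)=C$. If $x\notin P$ and $y\neq x$, then some $U_n$ contains $x$ but not $y$, so $\psi(x)_n=*\neq\psi(y)_n$. Thus $\psi$ is an embedding and $C\subset\psi(X)\subset\Omega$.
\end{proof}

\section{$0$-dimensional compact metrizable spaces as attractors and nonattractors of GIFSs}\label{s:main}

We can now prove the following form of Theorem \ref{t:MaS}.

\begin{theorem}\label{t:main}
Let $X$ be a nonempty $0$-dimensional compact metrizable space.
\begin{itemize}
\item[(1)] For all $m\geq2$ and $\lambda\in(0,1)$, the space $X$ is homeomorphic to the attractor $Z$ of a GIFS $\F=\{f_0,f_1\}$ of order $m$ on $\R$ with $\Lip(\F)\leq\lambda$. If $X$ is infinite, then $Z$ can be chosen so that no weak GIFS of order less than $m$ has $Z$ as its attractor.
\item[(2)] If $X$ is infinite, then it is homeomorphic to a subset of $\R$ which is the attractor of no weak GIFS of any order.
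\end{itemize}
\end{theorem}

\begin{proof}
(1) If $X$ has $p<\infty$ points, take
\[
Z:=\{1,\lambda,\dots,\lambda^{p-1}\},\qquad f_0(t_1,\dots,t_m):=\max\{\lambda t_1,\lambda^{p-1}\},\qquad f_1(t_1,\dots,t_m):=1.
\]
Let $X$ be infinite. By Proposition \ref{p:count} or \ref{p:uncount}, it is homeomorphic to an $m$-code $K$. Put $Z:=e(K)$, with $e$ from Lemma \ref{l:line}. Corollary \ref{c:dict}(1) gives the required GIFS. If $Z$ were also the attractor of a weak GIFS of order $k<m$, then Lemma \ref{l:basic}(2) and Corollary \ref{c:dict}(2) would give $m^{n-2}=O(nk^n)$, which is false.

(2) By (F1) we may assume that $X\subset\{0,1\}^\N$. As $X$ is infinite, $N_l(X)\to\infty$ when $l\to\infty$. Choose $0=l_0<l_1<l_2<\dots$ with $\log N_{l_n}(X)\geq n^n$ for $n\in\N$. Cutting sequences into consecutive blocks identifies $X$ with a closed set $K\subset\prod_{n}\{0,1\}^{l_n-l_{n-1}}$ such that $N_n(K)=N_{l_n}(X)$. Take $e$ from Lemma \ref{l:line}, say for $\lambda=1/2$. There is no $k$ with $n^n=O(nk^n)$, so by Corollary \ref{c:dict}(2) the set $e(K)$ is the attractor of no weak GIFS.
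\end{proof}

\begin{remark}
Theorem \ref{t:main}(1) contains parts (1) and (2) of Theorem \ref{t:MaS}, and shows in addition that two maps suffice in both for every $X$. This number is optimal unless $X$ is a singleton: if a compact set $Z$ has at least two points and $f$ is a weak contraction, then $f(Z^m)$ has smaller diameter than $Z$.
\end{remark}

\end{document}
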